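# Curvature fluctuations and phase transitions in classical lattice φ⁴ theories: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the fluctuations of the Ricci curvature along the Hamiltonian motions of nearest-neighbour $O(n)$ lattice $\varphi^4$ models. Simulations have shown a cusp in these fluctuations at the phase transition. We derive it, uniformly in the volume and with no ergodic hypothesis, in two regimes. For large $n$ we obtain closed formulae at all energies. In three dimensions they have a cusp exactly at the critical temperature, with explicit slopes. For each fixed $n\ge1$ at weak coupling, the fluctuations converge to a sawtooth whose edge is at the transition. For an explicit range of parameters, these singularities occur where all energy surfaces are spheres.

## I. Introduction

Hamiltonian trajectories can be represented as geodesics, whose stability is governed by curvature [1]. One may therefore ask whether the curvature met along a trajectory registers a phase transition.

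Caiani, Casetti, Clementi, G. Pettini, M. Pettini and Gatto [2] studied this question numerically for three-dimensional $\varphi^4$ lattices with $n=1,2,4$. They found a cusp in the fluctuations of the Ricci curvature at the critical temperature, and conjectured that it reflects a change of topology. Similar cusps appear in other models [3].

Analytic calculations of these fluctuations have been made for mean-field models [4] and for a chain with an unbinding transition [5]. I know of none for a short-range $\varphi^4$ model at its transition. Kastner and Mehta [6] showed that the $\varphi^4$ potential has no positive critical values, while their simulations place the two-dimensional transition at positive potential energy. Gori, Franzosi and Pettini replied with an asymptotic notion of topology change [7]. The cusp itself has remained a numerical observation.

Rigorous large-$n$ theory gives free energies and local correlations uniformly in the volume [8,9], recently also in the ordered phase [10]. Fluctuations of invariant observables are known for a massive continuum model on a fixed torus [11]. Our problem differs in three respects. The fluctuating observable is extensive, the ensemble is microcanonical, and the measured quantity is a time average of a flow not known to be ergodic.

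Here we derive the cusp for large $n$, and its weak-coupling counterpart for every $n$, including $n=1,2,4$. Exact identities bound the fluctuations by local averages, and these can be controlled through the critical point.

Several ingredients have known antecedents. Relative entropy and Talagrand's inequality [12] were applied to the large-$n$ model by Delgadino and Smith [13]. Our dynamical lower bound is a microcanonical version of Mermin's classical Bogoliubov inequality [14]. The approximately conserved quantities correspond to those of the $n=\infty$ dynamics [15]. The two profiles we obtain are an isolated and an adiabatic susceptibility in the sense of Ref. [16].

Section II introduces the models and establishes their equilibrium properties. Section III states and proves the results on curvature, and then discusses topology. Section IV contains concluding remarks.

## II. Models and thermodynamic results

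### A. Hamiltonian and microcanonical averages

Take a periodic lattice of side $L\ge3$ with $N=L^d$ sites. Let $\varphi_x,\pi_x\in\mathbb R^n$, and put $D=nN$ and $\rho_x=|\varphi_x|^2/n$. With $J,m^2,\lambda>0$, the Hamiltonian is

$$H=\tfrac12|\pi|^2+V,\qquad V=\tfrac12\varphi\cdot A\varphi+n\sum_x\Big(\frac\lambda4\rho_x^2-\frac{m^2}2\rho_x\Big).\tag{1}$$

Here $A$ is $-J$ times the lattice Laplacian, with symbol $\epsilon(k)=2J\sum_i(1-\cos k_i)$. The quartic coupling of Ref. [2] is our $\lambda/n$. With $dk$ the normalized measure on the Brillouin zone, define

$$Q=\sum_x|\varphi_x|^2,\qquad \kappa=1+\frac2n,\qquad g(\mu)=\int\frac{dk}{\epsilon+\mu},\qquad B(\mu)=\int\frac{dk}{(\epsilon+\mu)^2}.$$

Fix the energy $E=De$, with $e>-m^4/4\lambda$. We use two averages:

- $\langle\cdot\rangle$ is the microcanonical average on $H=E$, with $L^2$ norm $\|\cdot\|$;
- $[\cdot]$ is the average under the uniform probability $\nu$ on $H\le E$.

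Let $\Phi(E)$ be the volume of $\{H\le E\}$. Put $\Theta=\Phi/\Phi'$ and $q=[Q]/D$. For a polynomial $f$ and a polynomial vector field $Y$, the divergence theorem gives

$$\langle f\,Y\cdot\nabla H\rangle=\Theta\,[\operatorname{div}(fY)].\tag{2}$$

This extends to critical energies by continuity. In particular $\Theta=\langle|\pi|^2\rangle/D$ is the kinetic temperature.

Integrating out $\pi$ shows that $\Phi^{2/D}$ is proportional to the $L^{D/2}(d\varphi)$ norm of $(E-V)_+$. It is therefore convex in $E$, so

$$\big(\Phi(E+Ds)/\Phi(E)\big)^{2/D}\ge1+2s/\Theta\qquad\text{for all real }s.\tag{3}$$

We use Talagrand's inequality [12] in the following form. Let $H_0$ be a positive definite quadratic form, and let $\gamma\propto e^{-H_0/T}$. Any probability $\nu$ has a coupling $(z,z')$ with $\gamma$ such that

$$\mathbb E\,H_0(z-z')\le T\,\mathrm{KL}(\nu|\gamma),\tag{4}$$

where KL is the relative entropy. We always average the coupling over lattice translations.

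### B. Many components

The standard $n=\infty$ equations of state [17] are

$$\lambda\rho=m^2+\mu,\qquad \rho=Tg(\mu)+M^2,\qquad \mu M^2=0,\qquad e=T-\frac{\lambda\rho^2}4,\tag{5}$$

with $\mu,M^2\ge0$. Put $T_c=m^2/(\lambda g(0))$, which vanishes for $d\le2$.

For $T\le T_c$ we have $\mu=0$, $\rho=m^2/\lambda$ and $de/dT=1$. For $T>T_c$ we have $\mu>0$, $M=0$ and

$$\frac{de}{dT}=1-\frac{\lambda Tg^2}{2(1+\lambda TB)}>\frac12,$$

because $g^2\le B$. Thus $e$ determines $T$. Define

$$C(dk)=\frac{T\,dk}{\epsilon+\mu}+M^2\delta_0(dk),\qquad\text{so that}\qquad(\epsilon+\mu)\,C(dk)=T\,dk.$$

**Lemma 1.** Let $n,L\to\infty$ along any sequence. Then $\Theta\to T$. For fixed sites $x,y$, in every $L^j(\nu)$ with $j<\infty$,

$$\frac{\varphi_x\cdot\varphi_y}n\to\int e^{ik(x-y)}C(dk),\qquad\frac{\pi_x\cdot\pi_y}n\to T\delta_{xy},\qquad\frac{\varphi_x\cdot\pi_y}n\to0.$$

*Proof.* Let $\mu_L>0$ be the unique solution of

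$$\frac TN\sum_k\frac1{\epsilon(k)+\mu_L}=\frac{m^2+\mu_L}\lambda=:\rho_L.$$

The sum decreases in the mass and converges to its integral at each positive mass. Hence $\mu_L\to\mu$ and $\rho_L\to\rho$. Set

$$H_0=\tfrac12|\pi|^2+\tfrac12\varphi\cdot(A+\mu_L)\varphi,\qquad W=\frac{n\lambda}4\sum_x(\rho_x-\rho_L)^2.$$

Then $\{H\le De\}=\{H_0+W\le DT_L\}$, where $T_L=e+\lambda\rho_L^2/4\to T$. Let $\gamma=Z^{-1}e^{-H_0/T}$. The ellipsoid $\{H_0\le Dt\}$ has volume $\Phi_0(t)=Z(Dt/T)^D/D!$.

*Volume.* Under $\gamma$, the variable $\rho_x$ has mean $\rho_L$ and variance $2\rho_L^2/n$. A uniform point of $\{H_0\le Dt\}$ is a sample of $\gamma$ multiplied by a scalar that tends to $\sqrt{t/T}$ in probability. For this point, $W/D\to\lambda\rho^2(1-t/T)^2/4$ in probability.

If $t<T$ is close enough to $T$, this limit is less than $T-t$. Eventually, then, $\Phi(De)\ge\Phi_0(t)/2$. Also $\Phi(D(e+s))\le\Phi_0(T_L+s)$ for small $s$. Letting $t\uparrow T$ gives

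$$\log\Phi(De)=\log Z+D+o(D).$$

Equation (3) now yields $1+2s/\Theta\le(1+s/T)^2+o(1)$. Taking small $s$ of both signs proves $\Theta\to T$.

*Entropy.* We have

$$0\le\mathrm{KL}(\nu|\gamma)=-\log\Phi+\log Z+[H_0]/T\le-[W]/T+o(D).$$

Thus $[W]=o(D)$, so $\rho_x\to\rho$ in $L^2$. Moreover $\mathrm{KL}=o(D)$. By (4), both $\pi_x$ and $\varphi_x-\varphi_y$ differ from their Gaussian counterparts by $o(\sqrt n)$ in $L^2$. Consequently, in probability,

$$\frac{\pi_x\cdot\pi_y}n\to T\delta_{xy},\qquad\frac{|\varphi_x-\varphi_y|^2}{2n}\to T\int\frac{1-\cos k(x-y)}{\epsilon+\mu}\,dk.$$

The integrand is bounded even when $\mu=0$. Polarization, together with $\rho_x\to\rho$, gives the first limit of the lemma.

Given $\varphi$, the momentum is uniform in a ball of squared radius $O(D)$. This gives the third limit and bounds all moments of $|\pi_x|^2/n$.

*Moments of the field.* For $f(\varphi)\ge0$,

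$$[f]=\frac{\langle(E-V)f\rangle}{\langle E-V\rangle}\le\mathrm{const}\,\langle f\rangle,$$

since $E-V=O(D)$ and $\langle E-V\rangle=D\Theta/2$. Equation (2) gives

$$\langle\rho_x^j\,\varphi_x\cdot\nabla_xV\rangle=\Theta(n+2j)[\rho_x^j].$$

By Hölder's inequality and translation invariance,

$$\lambda\langle\rho_x^{j+2}\rangle\le(m^2+4dJ)\langle\rho_x^{j+1}\rangle+c_j\langle\rho_x^j\rangle,$$

with $c_j$ independent of $n$ and $L$. All moments are therefore bounded, and convergence in probability implies convergence in each $L^j$. ∎

### C. Weak coupling

Now fix $n\ge1$, $d\ge3$ and $e,a>0$, and let

$$m^2=\lambda a,\qquad\lambda\to0,\qquad\lambda L^2\to\infty.\tag{6}$$

After rescaling the field, this is the regime $m^2\ll J$ in a box large compared with $\sqrt{J/m^2}$. Define

$$e_c=\frac a{\kappa g(0)},\qquad M^2=\big(a-\kappa e\,g(0)\big)_+.$$

Let $\xi$ consist of $n$ independent free fields on $\mathbb Z^d$ with covariance $eA^{-1}$. Let $P$ denote averaging over a centred cube of odd side $\ell$, where $\lambda^{-1/d}\ll\ell\ll\lambda^{-1/2}$.

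**Lemma 2.** Under (6):

1. $\Theta\to e$ and $q\to M^2+e\,g(0)$, locally uniformly in $(e,a)$.
2. Every subsequence has a further subsequence along which $(\varphi_0,(P\varphi)_0,(P^2\varphi)_0)$ converges under $\nu$, with moments up to order four, to $(y+\xi_0,y,y)$. Here $y$ is independent of $\xi$ and $|y|^2=nM^2$.
3. $[P\varphi\cdot AP\varphi]=o(\lambda D)$.

Thus $e_c$ is the energy at which order disappears in this limit.

*Proof.* Write $H=H_0+\lambda n\sum_xh(\varphi_x)$, where

$$H_0=\tfrac12|\pi|^2+\tfrac12\varphi\cdot A\varphi,\qquad h(\varphi_x)=\tfrac14\rho_x^2-\tfrac a2\rho_x\ge-\tfrac14a^2.$$

With $r=|y|^2/n$, Wick's rule gives

$$\bar h(y):=\mathbb E\,h(y+\xi_0)=\tfrac14r^2+\tfrac12\big(\kappa e\,g(0)-a\big)r+\text{const}.\tag{7}$$

Its minimum $h_*$ is attained exactly at $r=M^2$.

Split $\varphi=\bar\varphi+\varphi^\perp$ into its spatial mean and a remainder. On the variables $(\varphi^\perp,\pi)$, let $\gamma=Z^{-1}e^{-H_0/e}$, and let $\Phi_0(t)$ be the volume of $\{H_0\le Dt\}$. Stirling's formula gives, for $t$ near $e$,

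$$\log\Phi_0(t)=\log Z+D+D\log(t/e)+O(\log N).$$

Note that $\log N=o(\lambda D)$.

*Volume.* Fix $\delta>0$ and put $t=e-\lambda(h_*+\delta)$. Choose $\bar\varphi$ in a small fixed ball on which $\bar h<h_*+\delta/2$. Choose $(\varphi^\perp,\pi)$ uniformly in $\{H_0\le Dt\}$.

This point is a sample of $\gamma$ multiplied by a scalar tending to one. Under $\gamma$, the on-site variance of each component tends to $e\,g(0)$. The spatial average of the squared covariance is $e^2N^{-2}\sum_{k\ne0}\epsilon^{-2}$, which tends to zero. Wick's rule therefore gives $N^{-1}\sum_xh(\varphi_x)\to\bar h(\bar\varphi)$ in probability. It follows that

$$\log\Phi(De)\ge\log\Phi_0(t)-O(\log N).$$

On $\{H\le De\}$, Jensen's inequality gives $|\bar\varphi|=O(\lambda^{-1/4})$. Hence $\Phi(D(e+s))\le N^{O(1)}\Phi_0(e+s+\lambda a^2/4)$. As before, (3) implies $\Theta\to e$.

*Entropy.* The marginal $\nu^\perp$ on $(\varphi^\perp,\pi)$ has density at most $N^{O(1)}/\Phi$. Also $[H_0]\le D(e-\lambda[h(\varphi_0)])$. Since $\delta$ is arbitrary,

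$$0\le\mathrm{KL}(\nu^\perp|\gamma)\le\frac{\lambda D}e\big(h_*-[h(\varphi_0)]+o(1)\big).\tag{8}$$

In particular $[|\varphi_0|^4]$ is bounded and $\mathrm{KL}=O(\lambda D)$. Couple $\varphi$ to a Gaussian field $\varphi'$ by (4). Then $\chi=\varphi-\varphi'$ satisfies

$$\mathbb E|\chi_x-\chi_0|^2\le\mathrm{const}\,\lambda|x|^2.\tag{9}$$

*Local limit.* Every subsequential local limit of $(\varphi,\varphi')$ is therefore $(y+\xi,\xi)$, with $y$ constant in space. The joint law is translation invariant and $\xi$ is ergodic, so $y$ is independent of $\xi$. Fatou's lemma and (8) give

$$h_*\ge\limsup\,[h(\varphi_0)]\ge\liminf\,[h(\varphi_0)]\ge\mathbb E\,\bar h(y)\ge h_*.$$

Equality holds throughout. Hence $|y|^2=nM^2$, the variables $|\varphi_0|^4$ are uniformly integrable, and $\mathrm{KL}=o(\lambda D)$. This proves the limit of $q$. The argument also applies to convergent sequences of parameters $(e,a)$, which gives local uniformity.

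*Block averages.* By (9) and $\lambda\ell^2\to0$, both $(P\chi)_0-\chi_0$ and $(P^2\chi)_0-\chi_0$ vanish in $L^2$. So do $(P\varphi')_0$ and $(P^2\varphi')_0$. Indeed, splitting their Fourier sums at $|k|=\delta$ bounds their variances by $O(\delta^{d-2}+\delta^{-2}\ell^{-d})$. Jensen's inequality transfers uniform integrability to the block averages, which proves statement 2. Finally,

$$[P\varphi\cdot AP\varphi]\le2\,\mathbb E\,\chi\cdot A\chi+2eD\ell^{-d}=o(\lambda D).\qquad∎$$

## III. Geometry of dynamics and the phase transition

### A. Curvature along the geodesics

For the Eisenhart metric, the Ricci curvature along a motion is the Laplacian of the potential [1,2]:

$$K_R=\Delta V=D(2dJ-m^2)+\kappa\lambda Q.$$

Let $f_t$ denote an observable transported by the flow, and let $\mathcal Lf$ be its time derivative. Define the seminorm

$$|f|_\tau^2=\Big\langle\frac1\tau\int_0^\tau f_t^2\,dt-\Big(\frac1\tau\int_0^\tau f_t\,dt\Big)^2\Big\rangle.$$

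This is the variance along one trajectory of duration $\tau$, averaged over initial conditions. By the mean ergodic theorem, $|f|_\infty$ is the $L^2$ distance of $f$ from the flow-invariant functions.

The fluctuations of interest are

$$\sigma_\tau^2=\frac{\kappa^2\lambda^2}D|Q|_\tau^2,\qquad\sigma_{\rm mc}^2=\frac{\kappa^2\lambda^2}D\big(\langle Q^2\rangle-\langle Q\rangle^2\big).$$

Simulations measure $\sigma_\tau$. The geometric theory of chaos uses $\sigma_{\rm mc}$. Time averaging is a contraction that preserves invariant functions, so

$$\sigma_\tau\le\sigma_\infty\le\sigma_{\rm mc}.\tag{10}$$

### B. Geometric signatures of the phase transition

Evaluate $g$ and $B$ at the solution $\mu$ of (5), with the convention $B=\infty$ for $T<T_c$. Define

$$S_{\rm dyn}=2\lambda T\,\frac{\lambda TB}{2+\lambda TB},\qquad S_{\rm mc}=2\lambda T\,\frac X{1+X},\qquad X=\lambda T\Big(B-\frac{g^2}2\Big).\tag{11}$$

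Both profiles equal $2\lambda T$ when $B=\infty$.

**Theorem 1 (many components).** Let $d\ge1$, and let $n,L\to\infty$ along any sequence.

(a) At every $(e,m^2)$, including the critical energy,
$$\lim_{\tau\to\infty}\ \limsup_{n,L}\ |\sigma_\tau^2-S_{\rm dyn}|=0.$$

(b) At every $(e,m^2)$, we have $\liminf\sigma_\infty^2\ge S_{\rm dyn}$ and $\liminf\sigma_{\rm mc}^2\ge S_{\rm mc}$.

(c) On every compact rectangle of allowed values $(e,m^2)$, we have $\sigma_{\rm mc}^2\to S_{\rm mc}$ in $L^1$.

Since the sequence is arbitrary, the convergence is uniform in large volumes. In particular, the thermodynamic limit may be taken first.

By (10), the distance of $\sigma_\infty^2$ from the interval $[S_{\rm dyn},S_{\rm mc}]$ tends to zero in $L^1$. This holds whatever the ergodic properties of the flow. In the ordered phase the interval is the single point $2\lambda T$.

**Theorem 2 (any number of components).** Fix $n\ge1$ and $d\ge3$. In the limit (6),

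$$\frac{\sigma_\infty^2}{2\kappa^2\lambda}\to e\,\mathbf 1_{\{e<e_c\}},\qquad\frac{\sigma_{\rm mc}^2}{2\kappa^2\lambda}\to e\,\mathbf 1_{\{e<e_c\}}$$

in $L^1$ on compact rectangles of positive $(e,a)$. At each point with $e<e_c$, both lower limits are at least $e$.

**The cusp in three dimensions.** Put $t=T/T_c-1$ and $W_3=Jg(0)=0.2527\ldots$. The standard small-mass expansions are

$$g(\mu)=g(0)-\frac{\sqrt\mu}{4\pi J^{3/2}}+O(\mu),\qquad B(\mu)=\frac1{8\pi J^{3/2}\sqrt\mu}+O(1).$$

For $t\downarrow0$, Eq. (5) gives $\sqrt\mu=4\pi J^{3/2}g(0)\,t+O(t^2)$. Hence $1/(\lambda TB)=bt+O(t^2)$, where

$$b=32\pi^2W_3^2\,\frac J{m^2}\approx20.17\,\frac J{m^2}.$$

Both profiles equal $2\lambda T_c(1+t)$ for $t\le0$. For $t>0$,

$$\frac{S_{\rm dyn}}{2\lambda T_c}=1+(1-2b)t+O(t^2),\qquad\frac{S_{\rm mc}}{2\lambda T_c}=1+(1-b)t+O(t^2).\tag{12}$$

There is always a corner at $T_c$, of height $2\lambda T_c$. When $b>1$ it is a strict local maximum of both profiles, and hence of every curve lying between them. The ratio $m^2/J=2$ used in Ref. [2] gives $b\approx10.1$.

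**Other dimensions.** For $d\le2$ the profiles are analytic at all $T>0$. For $d=4$, $B$ is of order $\log(1/t)$, so the profiles fall by an amount of order $1/\log(1/t)$ just above $T_c$. For $d\ge5$, $B(0)$ is finite and they jump downward at $T_c$.

### C. Derivation

#### 1. Three exact relations

*A lower bound.* Let $P,\tilde P$ be symmetric translation-invariant lattice operators with equal traces. The field $Y=(P\varphi,-\tilde P\pi)$ is divergence free. For $G=Y\cdot\nabla H$, Eq. (2) gives

$$\langle G\rangle=0,\qquad\langle QG\rangle=2\Theta[\varphi\cdot P\varphi],\qquad\langle G^2\rangle=\Theta[\Gamma],$$

where $\Gamma=Y\cdot\nabla G$ is

$$\Gamma=2P\varphi\cdot AP\varphi+2|\tilde P\pi|^2+\sum_x\Big\{(\lambda\rho_x-m^2)\big(|(P\varphi)_x|^2+\varphi_x\cdot(P^2\varphi)_x\big)+\frac{2\lambda}n\big(\varphi_x\cdot(P\varphi)_x\big)^2\Big\}.\tag{13}$$

By the Cauchy–Schwarz inequality,

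$$\langle Q^2\rangle-\langle Q\rangle^2\ge\frac{4\Theta[\varphi\cdot P\varphi]^2}{[\Gamma]}.\tag{14}$$

If $\tilde P=P$, then $G=-\mathcal L(\pi\cdot P\varphi)$ is orthogonal to all invariant functions. In that case the right side of (14) is also a lower bound for $|Q|_\infty^2$.

*A conservation law.* Since $\partial H/\partial m^2=-Q/2$, differentiation of the integrals over $H\le E$ gives

$$\partial_E[Q]=\frac{\langle Q\rangle-[Q]}\Theta,\qquad\partial_{m^2}[Q]=\frac{\langle Q^2\rangle-[Q]\langle Q\rangle}{2\Theta}.$$

Combining these,

$$\frac{\langle Q^2\rangle-\langle Q\rangle^2}{2D\Theta}\le\frac{\langle(Q-Dq)^2\rangle}{2D\Theta}=\frac{\partial q}{\partial m^2}-\frac14\frac{\partial(q^2)}{\partial e}.\tag{15}$$

The integral of the right side over a rectangle involves only boundary values of $q$.

*Slow and fast observables.* Stationarity gives $|f|_\tau^2=(2\tau^2)^{-1}\int_0^\tau\!\int_0^\tau\|f_t-f_s\|^2\,ds\,dt$. It also gives $|\mathcal Lf|_\tau^2=\|\mathcal Lf\|^2-\|f_\tau-f_0\|^2/\tau^2$. Therefore

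$$|f|_\tau\le\frac\tau{\sqrt{12}}\|\mathcal Lf\|,\qquad\|\mathcal Lf\|-\frac2\tau\|f\|\le|\mathcal Lf|_\tau\le\|\mathcal Lf\|.\tag{16}$$

Apply (2) to $Y=(-\nabla_\pi f,\nabla_\varphi f)$, which is divergence free and satisfies $Y\cdot\nabla H=\mathcal Lf$. This yields

$$\|\mathcal Lf\|^2\le\Theta\,\big[|\nabla f|^2\big]^{1/2}\big[|\nabla\mathcal Lf|^2\big]^{1/2}.\tag{17}$$

#### 2. Proof of Theorem 1(a)

Let $P=p(A)$, where $p$ is a polynomial positive on $[0,4dJ]$. Below, $p$ stands for $p(\epsilon(k))$ inside integrals. Put $A_\mu=A+\mu$ and $w=\int p\,dC$, and define

$$u_x=\lambda\rho_x-m^2-\mu,\qquad w_x=\frac{\varphi_x\cdot(P\varphi)_x}n,\qquad z_x=\frac{\varphi_x\cdot(P\pi)_x}n.$$

By Lemma 1, the variables $u_x$, $w_x-w$ and $z_x$ vanish in every $L^j(\nu)$. Introduce

$$F=\pi\cdot P\varphi,\qquad I=\pi\cdot P\pi+\varphi\cdot PA_\mu\varphi,$$
$$U=\varphi\cdot(1-PA_\mu)\varphi,\qquad R=n\sum_xu_x(w_x-w).$$

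Since $\nabla_xV=(A_\mu\varphi)_x+u_x\varphi_x$, direct differentiation gives

$$(2+\lambda w)Q=-\mathcal LF+2U+I-R+\text{const},\qquad\mathcal LI=-2n\sum_xu_xz_x.\tag{18}$$

Each of $I,R,\mathcal LI,\mathcal LR$ is $n$ times a sum of translates of a fixed polynomial in the variables of Lemma 1. Their gradients therefore have mean square $O(D)$ under $\nu$.

In $R$ and $\mathcal LI$, each term is a product of two vanishing factors, and one factor survives differentiation. By Hölder's inequality their gradients have mean square $o(D)$. Equation (17) gives $\|\mathcal LI\|,\|\mathcal LR\|=o(\sqrt D)$. By (16), $I$ and $R$ are negligible in $|\cdot|_\tau/\sqrt D$ at fixed $\tau$.

For the other terms, use (2), (13), Lemma 1 and $\mathcal LU=2\pi\cdot(1-PA_\mu)\varphi$. They give

$$\frac{\|F\|^2}D\to T\int p^2\,dC,\qquad\frac{\|\mathcal LU\|^2}D\to4T\int\big(1-(\epsilon+\mu)p\big)^2dC,$$

$$\frac{\|\mathcal LF\|^2}D\to\Xi^2:=2T\Big(2T\int p^2\,dk+\lambda w^2\Big).$$

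Insert these limits in (16) and (18). The resulting bound is continuous in $p$ for the uniform norm. We may therefore take $p=(\epsilon+\mu+\eta)^{-1}$ with $\eta=\tau^{-2}$. For this choice $1-(\epsilon+\mu)p=\eta p$, and

$$\limsup_{n,L}\left|\frac{|Q|_\tau}{\sqrt D}-\frac\Xi{2+\lambda w}\right|\le\frac{4\big(T\eta\int p^2\,dC\big)^{1/2}}{2+\lambda w}.\tag{19}$$

As $\eta\downarrow0$, $w$ increases to $TB$. This includes the ordered phase, where $w\ge M^2/\eta$. There are two cases.

- If $B=\infty$, use $\eta\int p^2dC\le w$ and $T\int p^2dk\le w$. The right side of (19) vanishes, and $\lambda^2\Xi^2/(2+\lambda w)^2\to2\lambda T$.
- If $B<\infty$, then $M=0$. Dominated convergence gives $\eta\int p^2dC\to0$ and $\int p^2dk\to B$. The right side again vanishes, and $\lambda^2\Xi^2/(2+\lambda w)^2\to2\lambda^2T^2B/(2+\lambda TB)$.

In both cases the limit is $S_{\rm dyn}$. Since $\kappa\to1$, part (a) follows. ∎

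#### 3. Proof of Theorem 1(b) and (c)

The bound on $\sigma_\infty$ follows from (a) and (10). So does the bound on $\sigma_{\rm mc}$ when $B=\infty$.

Suppose that $B<\infty$. In (14), take $P=p(A)$ for a real polynomial $p$, and let $\tilde P$ be the constant $\bar p=\int p\,dk$. The traces agree for large $L$. With $w=\int p\,dC$, Lemma 1 gives

$$\liminf\sigma_{\rm mc}^2\ge\frac{2T\lambda^2w^2}{T\big(\int p^2dk+\bar p^2\big)+\lambda w^2}.$$

Let $p\to(\epsilon+\mu+\eta)^{-1}-g/2$ uniformly, and then let $\eta\to0$. Both $w/T$ and $\int p^2dk+\bar p^2$ tend to $B-g^2/2$. The right side tends to $S_{\rm mc}$, proving (b).

For (c), Lemma 1 gives $q\to\rho(e,m^2)$ pointwise. The energy constraint bounds $q$ and $\Theta$ uniformly on compact rectangles. We claim that, away from the critical line,

$$\frac{\partial\rho}{\partial m^2}-\frac14\frac{\partial(\rho^2)}{\partial e}=\frac{S_{\rm mc}}{2\lambda^2T}.\tag{20}$$

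Below $T_c$, both sides equal $1/\lambda$. Above $T_c$, differentiate (5) in the direction $dm^2=1$, $de=-\rho/2$. This gives

$$d\mu=\lambda\,d\rho-1,\qquad dT=\frac\rho2\,d\mu,\qquad d\rho=g\,dT-TB\,d\mu=-\frac X\lambda\,d\mu.$$

Hence $d\rho=X/(\lambda(1+X))$, which is (20).

The function $\rho$ is continuous across the critical line and has locally bounded derivatives on either side. Equation (20) can therefore be integrated across that line.

Set $f_j=\sigma_{\rm mc}^2/(2\kappa^2\lambda^2\Theta)$ along the sequence, and let $f$ be the right side of (20). Integrating (15) over a rectangle gives $\limsup\int f_j\le\int f$. By (b) and dominated convergence, $\int(f-f_j)_+\to0$. Thus

$$\int|f_j-f|=\int(f_j-f)+2\int(f-f_j)_+\to0.\tag{21}$$

Since $\Theta\to T$ boundedly, part (c) follows. ∎

#### 4. Proof of Theorem 2

Let $e<e_c$. In (14), take $P=\tilde P$ to be the block average of Lemma 2. Then $[\varphi\cdot P\varphi]/D\to M^2$.

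The first term of (13) has mean $o(\lambda D)$ by Lemma 2. So does the second, since $[|P\pi|^2]=\ell^{-d}[|\pi|^2]$. Put $\psi=y+\xi_0$. Along the subsequences of Lemma 2, the remaining terms give

$$\frac{[\Gamma]}{\lambda D}\to\mathbb E\Big\{\Big(\frac{|\psi|^2}n-a\Big)\frac{|y|^2+\psi\cdot y}n+\frac{2(\psi\cdot y)^2}{n^2}\Big\}=\mathbb E\,\frac{d^2}{ds^2}\bar h\big(y\exp s\big)\Big|_{s=0}=2M^4.$$

The last equality follows from (7). The limit does not depend on the subsequence. The dynamical form of (14) now gives $\liminf\lambda|Q|_\infty^2/D\ge2e$, which is the pointwise assertion.

Next multiply (15) by $\lambda$. Its right side becomes $\partial_aq-(\lambda/4)\partial_e(q^2)$. By Lemma 2, its integral over a rectangle converges to that of

$$\partial_a\big(M^2+e\,g(0)\big)=\mathbf 1_{\{e<e_c\}}.$$

Apply the argument of (21) to $\sigma_\infty^2/(2\kappa^2\lambda\Theta)$ and to $\sigma_{\rm mc}^2/(2\kappa^2\lambda\Theta)$. Since $\Theta\to e$ locally uniformly, the theorem follows. ∎

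### D. The topological conjecture

Along any ray from the origin, $V$ has the form $\alpha r^2+\beta r^4$ with $\beta>0$. Every positive level is crossed once and transversally. Thus, for $v>0$, the set $\{V\le v\}$ is a ball and $\{V=v\}$ is a sphere. The same holds for $H$. This is the absence of positive critical values noted in Ref. [6].

The mean potential energy per degree of freedom is $e-\Theta/2$. At the large-$n$ cusp it tends to

$$v_c=\frac{T_c}2-\frac{m^4}{4\lambda}=\frac{m^2}{4\lambda}\Big(\frac2{g(0)}-m^2\Big).$$

In three dimensions this is positive for $m^2/J<2/W_3\approx7.91$, a range that contains the value used in Ref. [2].

In this range the cusp lies in an interval where all the level sets are spheres. The last critical value, zero, lies inside the ordered phase, where the profiles are the analytic function $2\lambda T$. At weak coupling the potential energy at the edge of the sawtooth is $e_c/2>0$, for every $n$.

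The singularities derived here therefore do not come from a change of topology of the finite-dimensional level sets. This argument does not address the asymptotic notion of Ref. [7].

## IV. Concluding remarks

The cusp observed in Ref. [2] has been derived for a short-range $\varphi^4$ lattice in the large-$n$ limit, with its position, height and slopes. For every fixed $n$, weak coupling gives a peak at the transition.

Equation (15) explains the effect: the curvature variance measures the adiabatic response of $\langle\varphi^2\rangle$ to the bare mass. For large $n$, order pins $\rho$ at $m^2/\lambda$, so this response is constant below $T_c$. It decreases as soon as a mass gap opens.

The results have three limitations. First, the exact nonanalyticities belong to the limiting profiles. At fixed $n$ and $\lambda$ we prove closeness to those profiles, which does not determine the critical exponent at finite $n$. Second, the upper bounds on $\sigma_\infty$ and $\sigma_{\rm mc}$ are integrated over parameters, whereas Theorem 1(a) and the lower bounds hold pointwise. Third, no statement about the Lyapunov exponent is proved.

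Above $T_c$, ergodicity would select $S_{\rm mc}$ for the infinite-time fluctuations. Whether it does remains open, but both ends of the allowed interval have the cusp.
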